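\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Proof}{\noindent{\it Proof: }}
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\title{Self-Duality of the Two-Component Asymmetric Simple Exclusion Process
from Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short probabilistic proof of the self-duality theorem of Belitsky and
Sch\"utz for the two-component asymmetric simple exclusion process (ASEP). The
process and its dual are realized as two projections of a single ASEP with five
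local states. Summing the detailed balance relation of this larger process
yields the duality relation, and no quantum algebra is needed. The same
construction proves the sum rule for the duality functions and determines its
constant.
\\[.3cm]\textbf{Keywords:} Asymmetric simple exclusion process; Duality;
Reversibility; Coupling
\\[.3cm]\textbf{AMS subject classifications:} 82C20. Secondary: 60K35, 60J27
\end{abstract}

\section{Introduction}

Let every site of $\Lambda=\{-L+1,\dots,L\}$ hold an $A$-particle, a
$B$-particle or a vacancy $0$. In the two-component ASEP the contents of
neighbouring sites are exchanged according to
\begin{equation}\label{rules}
\begin{array}{llll}
A0\to 0A, & 0B\to B0, & AB\to BA & \quad\mbox{at rate } r,\\[1mm]
0A\to A0, & B0\to 0B, & BA\to AB & \quad\mbox{at rate } \ell,
\end{array}
\end{equation}
where $0<r,\ell<\infty$. Nothing enters or leaves at the two ends of the
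lattice. Belitsky and Sch\"utz \cite{BS15b} proved that this process is
self-dual with respect to an explicit non-local function $D(z,\eta)$, which
vanishes unless the configuration $z$ is obtained from $\eta$ by deleting
particles.

Our aim is an elementary proof of their theorem. We view $z$ as a set of marked
particles of $\eta$ and rank the five resulting local states as
\[
\mbox{marked }A\;>\;\mbox{unmarked }A\;>\;0\;>\;\mbox{unmarked }B\;>\;
\mbox{marked }B .
\]
The ASEP with these priorities is reversible. If the marks are ignored, one sees
the process \eqref{rules}. If the unmarked particles are ignored, one sees the
process \eqref{rules} again. It turns out that $D$ is the reversible weight of
the marked configuration divided by the reversible weights of its two
projections, and self-duality then follows from one summation.

The proof in \cite{BS15b} belongs to a line of work that derives duality from
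symmetries of the generator \cite{SS94,Sch97,GKRV}. It takes from \cite{BS15a}
a representation of $U_q[\mathfrak{gl}(3)]$ that commutes with the generator,
and it computes the matrix elements of a product of two $q$-exponentials in
this representation. Quantum algebras also underlie the related dualities for
two or more species in \cite{Kuan16,Kuan18,BS18} and their derivation from
Schur--Weyl duality in \cite{KuanSW}. Other routes are direct verification on
the generator, carried out for one species in \cite{BCS}, and the deformed
Knizhnik--Zamolodchikov equations \cite{CGW}. The argument below requires no
representation theory and no identities for $q$-factorials, and the generator
is never applied to $D$.

The ingredients are well known. Merging species that are adjacent in priority
is an instance of lumping \cite{KS}, and it is how the multi-species ASEP
encodes the basic coupling \cite{Lig76}. The reversible weights are Mallows
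weights \cite{Mal}; see \cite{BS18} for the multi-species ASEP. The closest
earlier idea known to us is the Mallows colouring of Borodin and Bufetov
\cite{BB}, who obtain two single-species ASEPs from one randomly coloured
process in order to compare their height functions. Our marking is a colouring
of this kind, applied to both species. Kuan \cite{KuanSF} produces duality
functions by combining $q$-exchangeability with colour projections, in a
framework based on the intertwinings of Rogers and Pitman \cite{RP}. For
symmetric systems, Carinci, Giardin\`a and Redig \cite{CGR} interpret
self-duality through the random removal of particles. Algebraically, splitting
and then merging species corresponds to one of the standard homomorphisms
between permutation modules of the Hecke algebra \cite{DJ}. What we add is the
identification of $D$ as the density of a reversible coupling, and the proof
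that results from it. We have not met this proof in the literature.

Sec.~2 fixes the notation and Sec.~3 states the results. Sec.~4 contains three
short standard lemmas, with proofs, and Sec.~5 proves the results. The proof of
self-duality consists of Secs.~\ref{Sec:tools} and \ref{Sec:proofdual} alone.
None of the works cited above is used in it.

\section{The two-component ASEP}

\subsection{State space and configurations}

We encode $A$, a vacancy and $B$ by the numbers $1$, $0$ and $-1$. A
configuration is thus an element $\eta$ of $\Sp=\{-1,0,1\}^\Lambda$. Its
occupation numbers and particle numbers are
\[
a_k=\ind\{\eta(k)=1\},\quad b_k=\ind\{\eta(k)=-1\},\quad
N(\eta)=\sum_k a_k,\quad M(\eta)=\sum_k b_k .
\]
Site indices range over $\Lambda$ unless stated otherwise. We write $\Sp_{N,M}$
for the set of configurations with $N(\eta)=N$ and $M(\eta)=M$, and
$\eta^{kk+1}$ for $\eta$ with the entries at $k$ and $k+1$ exchanged.

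\subsection{Generator and duality}

Put $q=\sqrt{r/\ell}$ and $w=\sqrt{r\ell}$, so that $r=wq$ and $\ell=wq^{-1}$.
In our encoding an exchange in \eqref{rules} has rate $r$ if the larger entry
is on the left, and rate $\ell$ if it is on the right. With $\sgn 0=0$ the
generator is therefore
\begin{equation}\label{gen}
\gen f(\eta)=\sum_{k=-L+1}^{L-1} w\,q^{\sgn(\eta(k)-\eta(k+1))}
\left[f(\eta^{kk+1})-f(\eta)\right].
\end{equation}
The probability of a transition from $\eta$ to $\eta'$ in time $t$ is the
matrix element $P_t(\eta,\eta')$ of $e^{t\gen}$.

\begin{df}
The process is self-dual with respect to a function $D$ on $\Sp\times\Sp$ if
for all $z,\eta\in\Sp$ and $t\geq0$
\begin{equation}\label{dual}
\sum_{\eta'}P_t(\eta,\eta')\,D(z,\eta')=\sum_{z'}P_t(z,z')\,D(z',\eta).
\end{equation}
\end{df}
This is equivalent to the matrix relation $DH=H^TD$ of \cite{BS15b}, where
$H=-\gen^T$.

\section{Results}

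The three theorems below are those of \cite[Sec.~3]{BS15b}, the last one with
the value of its constant added. Let $[n]_q=\sum_{j=0}^{n-1}q^{2j-n+1}$ and
$[n]_q!=[1]_q\cdots[n]_q$, with $[0]_q!=1$. We set
\[
C_K(N)=\frac{[K]_q!}{[N]_q!\,[K-N]_q!},\qquad
C_K(N,M)=\frac{[K]_q!}{[N]_q!\,[M]_q!\,[K-N-M]_q!},
\]
and $C_K(N)=0$ for $N>K$.

\begin{theo}\label{Theo:inv}
The measure
\begin{equation}\label{pi}
\pi(\eta)=q^{\sum_k(2k-1)(a_k-b_k)+\sum_{k<l}(a_kb_l-b_ka_l)}
\end{equation}
is reversible for the process \eqref{gen}. The only invariant probability
measure on $\Sp_{N,M}$ is $\pi^\ast_{N,M}(\eta)=\pi(\eta)/C_{2L}(N,M)$.
\end{theo}

To state the main theorem, define for $x,y\in\Lambda$
\[
Q^A_x(\eta)=q^{\sum_{k<x}a_k-\sum_{k>x}a_k}\,a_x,\qquad
Q^B_y(\eta)=q^{-\sum_{k<y}b_k+\sum_{k>y}b_k}\,b_y,
\]
and for a second configuration $z\in\Sp$
\begin{equation}\label{Q}
Q_z(\eta)=\prod_{x:\,z(x)=1}Q^A_x(\eta)\prod_{y:\,z(y)=-1}Q^B_y(\eta).
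\end{equation}

\begin{theo}\label{Theo:dual}
For all $L\geq1$ and $0<r,\ell<\infty$ the process \eqref{gen} is self-dual
with respect to
\begin{equation}\label{D}
D(z,\eta)=\frac{Q_z(\eta)}{\pi(z)} .
\end{equation}
\end{theo}

Particle numbers are conserved, so \eqref{dual} remains true if $D$ is
multiplied by any function of $N(z)$, $M(z)$, $N(\eta)$ and $M(\eta)$. This
gives the whole family of duality functions considered in \cite{BS15b}.

\begin{cor}\label{Cor:Q}
For every initial distribution of the process $\eta_t$ and every
$z\in\Sp_{N',M'}$,
\[
\E\,Q_z(\eta_t)=\sum_{z'\in\Sp_{N',M'}}\E\,Q_{z'}(\eta_0)\;P_t(z',z).
\]
\end{cor}

\begin{theo}\label{Theo:sum}
For all $z\in\Sp_{N',M'}$ and $\eta\in\Sp_{N,M}$,
\[
\frac{1}{\pi^\ast_{N',M'}(z)}\sum_{\eta'\in\Sp_{N,M}}
\pi^\ast_{N,M}(\eta')\,Q_z(\eta')
=\sum_{z'\in\Sp_{N',M'}}Q_{z'}(\eta)=C_N(N')\,C_M(M').
\]
\end{theo}

\section{Some tools}\label{Sec:tools}

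\subsection{Reversible weights for any number of species}

Formula \eqref{gen} defines a Markov chain on $I^\Lambda$ for every finite set
$I\subset\Z$. We use the symbols $\gen$ and $P_t$ for all these chains. For
$\xi\in I^\Lambda$ let
\begin{equation}\label{mu}
\mu(\xi)=\prod_{k<l}q^{\sgn(\xi(l)-\xi(k))}.
\end{equation}

\begin{lmm}\label{Lem:db}
For all $\xi,\xi'\in I^\Lambda$ and $t\geq0$,
\begin{equation}\label{db}
\mu(\xi)P_t(\xi,\xi')=\mu(\xi')P_t(\xi',\xi).
\end{equation}
\end{lmm}

\Proof Multiplying $\mu(\xi)$ by the rate $wq^{\sgn(\xi(k)-\xi(k+1))}$ cancels
the factor of the pair $(k,k+1)$ in \eqref{mu}. The exchange at $k,k+1$ only
permutes the remaining factors. Hence $\mu(\xi)\gen(\xi,\xi')$ is symmetric in
$\xi$ and $\xi'$. The same then holds with $\gen$ replaced by its powers, and so
by $e^{t\gen}$. \qed

\begin{lmm}\label{Lem:pi}
On $\Sp$ one has $\mu=\pi$.
\end{lmm}

\Proof For $u,v\in\{-1,0,1\}$ one has $\sgn(v-u)=v-u$ unless
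$\{u,v\}=\{1,-1\}$. Correcting for this exception gives
\[
\sgn(\eta(l)-\eta(k))=\eta(l)-\eta(k)+a_kb_l-b_ka_l .
\]
Sum over $k<l$. Site $k$ has $k+L-1$ sites to its left and $L-k$ to its right,
so $\eta(k)=a_k-b_k$ receives the coefficient $2k-1$. The result is the
exponent in \eqref{pi}. \qed

\subsection{Merging species}

A map $\phi:I\to J$ between finite subsets of $\Z$ acts on configurations site
by site, $(\phi\xi)(k)=\phi(\xi(k))$.

\begin{lmm}\label{Lem:merge}
If $\phi$ is non-decreasing, then for all $\xi\in I^\Lambda$,
$\eta\in J^\Lambda$ and $t\geq0$
\[
\sum_{\xi':\,\phi\xi'=\eta}P_t(\xi,\xi')=P_t(\phi\xi,\eta).
\]
\end{lmm}

\Proof Compare the $k$-th terms of $\gen(f\circ\phi)(\xi)$ and
$(\gen f)(\phi\xi)$. The square brackets in \eqref{gen} agree, because $\phi$
commutes with exchanges. If $\phi(\xi(k))=\phi(\xi(k+1))$, the brackets vanish.
Otherwise $\phi$ preserves the strict order of the two entries, and the rates
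agree too. Thus $\gen(f\circ\phi)=(\gen f)\circ\phi$, and hence
$e^{t\gen}(f\circ\phi)=(e^{t\gen}f)\circ\phi$. Take for $f$ the indicator of
$\eta$. \qed

\section{Proofs}

\subsection{Proof of Theorem \ref{Theo:inv}}

Reversibility is Lemma \ref{Lem:db} combined with Lemma \ref{Lem:pi}. The chain
is irreducible on $\Sp_{N,M}$, since adjacent exchanges generate all
permutations, so its invariant probability measure is unique.

The normalization is a case of MacMahon's formula \cite[Ch.~3]{And}. Let
$Z(\mathbf n)$ be the sum of the weights \eqref{mu} over all words in which
each letter $u\in I$ occurs $n_u$ times, and let $K=\sum_u n_u$. Then
\begin{equation}\label{mac}
Z(\mathbf n)=\frac{[K]_q!}{\prod_u[n_u]_q!}.
\end{equation}
We recall the proof, by induction on $K$, the case $K=0$ being trivial. Write
$n_{<u}=\sum_{v<u}n_v$ and $n_{>u}=\sum_{v>u}n_v$. If the last letter is $u$,
the pairs containing the last position contribute $q^{n_{<u}-n_{>u}}$. The
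induction hypothesis therefore gives
\[
Z(\mathbf n)=\frac{[K-1]_q!}{\prod_v[n_v]_q!}\sum_u q^{n_{<u}-n_{>u}}[n_u]_q
=\frac{[K-1]_q!}{\prod_v[n_v]_q!}
\sum_u\sum_{j=n_{<u}}^{n_{<u}+n_u-1}q^{2j-K+1}.
\]
The double sum is $[K]_q$, which proves \eqref{mac}. For $I=\{-1,0,1\}$ and
$K=2L$ we obtain $\pi(\Sp_{N,M})=C_{2L}(N,M)$. \qed

\subsection{Proof of Theorem \ref{Theo:dual}}\label{Sec:proofdual}

\subsubsection{Marked particles}

From now on $I=\{-2,-1,0,1,2\}$, where $2$ stands for a marked $A$-particle and
$-2$ for a marked $B$-particle. Define $\phi,\psi:I\to\{-1,0,1\}$ by
\[
\begin{array}{c|rrrrr}
u       & -2 & -1 & \phantom{-}0 & \phantom{-}1 & \phantom{-}2\\ \hline
\phi(u) & -1 & -1 & 0 & 1 & 1\\
\psi(u) & -1 & 0  & 0 & 0 & 1
\end{array}
\]
So $\phi$ forgets the marks and $\psi$ deletes the unmarked particles. Both maps
are non-decreasing, and $\phi(u)+\psi(u)=u$.

\begin{lmm}\label{Lem:weight}
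For all $z,\eta\in\Sp$,
\begin{equation}\label{weight}
\sum_{\xi:\ \psi\xi=z,\ \phi\xi=\eta}\mu(\xi)=\pi(\eta)\,Q_z(\eta).
\end{equation}
\end{lmm}

\Proof Both sides vanish unless $z(k)\in\{0,\eta(k)\}$ for all $k$. If this
condition holds, the sum has the single term $\xi=z+\eta$. A pair $k<l$ with
$\eta(k)\neq\eta(l)$ contributes the same factor to $\mu(\xi)$ and to
$\mu(\eta)$, because $\phi$ is non-decreasing. A pair with $\eta(k)=\eta(l)$
contributes $1$ to $\mu(\eta)$, and it contributes $q^{z(l)-z(k)}$ to
$\mu(\xi)$, because $\xi(l)-\xi(k)=z(l)-z(k)\in\{-1,0,1\}$. Collecting the
coefficient of each $z(x)$, we get
\[
\frac{\mu(\xi)}{\mu(\eta)}=\prod_x
q^{\,z(x)\left(\#\{k<x:\,\eta(k)=\eta(x)\}-\#\{k>x:\,\eta(k)=\eta(x)\}\right)}.
\]
The factor at $x$ equals $Q^A_x(\eta)$ if $z(x)=1$, equals $Q^B_x(\eta)$ if
$z(x)=-1$, and equals $1$ if $z(x)=0$. So the product is $Q_z(\eta)$, and
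$\mu(\eta)=\pi(\eta)$ by Lemma \ref{Lem:pi}. \qed

\subsubsection{Main step}

Fix $z,\eta\in\Sp$, and sum the detailed balance relation \eqref{db} over all
$\xi,\xi'\in I^\Lambda$ with $\psi\xi=z$ and $\phi\xi'=\eta$. Lemma
\ref{Lem:merge} evaluates the sum over $\xi'$ on the left and the sum over
$\xi$ on the right:
\[
\sum_{\xi:\,\psi\xi=z}\mu(\xi)\,P_t(\phi\xi,\eta)
=\sum_{\xi':\,\phi\xi'=\eta}\mu(\xi')\,P_t(\psi\xi',z).
\]
Group the terms on the left by $\eta'=\phi\xi$ and those on the right by
$z'=\psi\xi'$. By \eqref{weight} and \eqref{D} this gives
\begin{equation}\label{main}
\pi(z)\sum_{\eta'}D(z,\eta')\,\pi(\eta')P_t(\eta',\eta)
=\pi(\eta)\sum_{z'}D(z',\eta)\,\pi(z')P_t(z',z).
\end{equation}
By Lemmas \ref{Lem:db} and \ref{Lem:pi} we have
$\pi(\eta')P_t(\eta',\eta)=\pi(\eta)P_t(\eta,\eta')$ and
$\pi(z')P_t(z',z)=\pi(z)P_t(z,z')$. Dividing \eqref{main} by
$\pi(z)\pi(\eta)$ now yields \eqref{dual}. \qed

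For Corollary \ref{Cor:Q}, use reversibility only on the left of \eqref{main}
and divide by $\pi(\eta)$. This gives
$\sum_{\eta'}P_t(\eta,\eta')Q_z(\eta')=\sum_{z'}Q_{z'}(\eta)P_t(z',z)$. Now
average over the initial configuration $\eta$.

\begin{rem}\rm
Lemma \ref{Lem:weight} says that on its support
\[
D(z,\eta)=\frac{\mu(z+\eta)}{\mu(z)\,\mu(\eta)}.
\]
In other words, $D$ is the density with respect to $\mu\otimes\mu$ of the image
of $\mu$ under $\xi\mapsto(\psi\xi,\phi\xi)$. The main step uses nothing else
about $D$. For any finite $I\subset\Z$ and any two non-decreasing maps
$\phi,\psi:I\to\Z$, this density is therefore a duality function between the
two projected processes. The proof is also unchanged if $w$ in \eqref{gen}
depends on the bond.
\end{rem}

\subsection{Proof of Theorem \ref{Theo:sum}}

If $N'>N$ or $M'>M$, all three expressions vanish. Otherwise let $\Xi$ be the
set of $\xi\in I^\Lambda$ with $\psi\xi\in\Sp_{N',M'}$ and
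$\phi\xi\in\Sp_{N,M}$. It consists of the words in which $2,1,0,-1,-2$ occur
$N'$, $N-N'$, $2L-N-M$, $M-M'$, $M'$ times respectively. By \eqref{mac},
\[
\mu(\Xi)=C_{2L}(N,M)\,C_N(N')\,C_M(M').
\]
The dynamics preserves $\Xi$, so the restriction of $\mu$ to $\Xi$ is
invariant. By Lemma \ref{Lem:merge} its images under $\psi$ and $\phi$ are
invariant too. By uniqueness they equal $\mu(\Xi)\pi^\ast_{N',M'}$ and
$\mu(\Xi)\pi^\ast_{N,M}$. In view of \eqref{weight}, these two statements read
\begin{align*}
\sum_{\eta'\in\Sp_{N,M}}\pi(\eta')\,Q_z(\eta')&=\mu(\Xi)\,\pi^\ast_{N',M'}(z),\\
\sum_{z'\in\Sp_{N',M'}}\pi(\eta)\,Q_{z'}(\eta)&=\mu(\Xi)\,\pi^\ast_{N,M}(\eta).
\end{align*}
Substituting $\pi=C_{2L}(N,M)\,\pi^\ast_{N,M}$ on $\Sp_{N,M}$ completes the
proof. \qed

\end{document}
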